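\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}

\newcommand{\imax}{\underline{m}}
\newcommand{\loja}{\mathfrak{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of a theorem of infinite determinacy]{A short proof of the infinite determinacy theorem for smooth germs with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Thilliez characterized the smooth function-germs, singular along an analytic set $X$, which are determined by their infinite jet on a closed set $Y$. We give a short and elementary proof of his theorem. Necessity is obtained from scalar perturbations $\theta|\psi|^2$, where $\psi$ defines $X$, and sufficiency from one explicit determinant. The theory of closed ideals, the module of relations of $\psi$ and Tougeron's implicit function theorem are no longer needed.
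\end{abstract}

\maketitle

\section*{Introduction}

A smooth function-germ is infinitely determined when its Taylor series fixes it up to a change of coordinates. Write $\mathcal{E}_n$ for the ring of $C^\infty$ function-germs at $0\in\R^n$, $\imax^\infty$ for the ideal of flat germs, $\mathcal{R}$ for the group of $C^\infty$ diffeomorphism-germs of $(\R^n,0)$, and $J_f$ for the ideal generated by the partial derivatives of $f$. The classical criterion (see \cite{Wall, Wilson}) reads
\begin{equation*}
f+\imax^\infty\subset f\circ\mathcal{R}\quad\Longleftrightarrow\quad\imax^\infty\subset J_f,
\end{equation*}
and these conditions force the critical point to be isolated. Kushner \& Terra Leme \cite{KT} extended the criterion to the ideal $\imax_Y^\infty$ of germs flat on a closed set $Y$.

For germs which are singular along the zero set $X$ of an analytic map $\psi$, the perturbations are taken in $I^2$, where $I$ is generated by the components of $\psi$. Sun \& Wilson \cite{SW} studied the case of a line, and Grandjean \cite{Grandjean} that of complete intersections of codimension at most two with an isolated singular point. Thilliez \cite{Th1} pointed out a gap in \cite{SW} and proved a general theorem, in any codimension and relative to any closed set $Y$ containing the singular points of $X$. It identifies determinacy with a Jacobian condition, with a condition on a Fitting ideal $K_f$, and with a pair of \L ojasiewicz estimates, for the gradient and for the transversal Hessian determinant. The sufficiency of the Jacobian condition was revisited in \cite{Th2}, and related questions for finite jets are treated in \cite{BK}. We know of no other proof of the full theorem than the original one.

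That proof draws on the closedness of ideals generated by analytic functions, on factorization results for ideals of flat functions, on the flatness of $\mathcal{E}_n$ over the ring of analytic germs, and on Tougeron's implicit function theorem. The proof below uses none of these. Beyond calculus and linear algebra, it quotes only Sard's theorem and the \L ojasiewicz inequality for analytic functions. It rests on two observations.

The first is that perturbations of the form $\theta|\psi|^2$, with $\theta$ a flat scalar function, are enough. Such a perturbation shifts the transversal Hessian by $\theta\,\Id$, and a small shift changes the rank of a nearly singular symmetric matrix. One scalar perturbation thus replaces the two matrix-valued ones of \cite{Th1}, and both \L ojasiewicz estimates follow from the same interpolation lemma.

The second is that, if we write $\nabla f=A\psi$, the germ
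\begin{equation*}
\kappa=\det\bigl(A\tr A+|\nabla f|^2\,\Id\bigr)
\end{equation*}
belongs to $K_f$ for a trivial reason and carries both estimates at once. This removes the relations between the components of $\psi$, the computations of minors, and the splitting of $\R^n$ into a horn neighborhood of $X$ and its complement.

The remaining ingredients are not new. The order of the implications and the idea of looking at a small eigenvalue come from \cite{Th1}. The use of Sard's theorem for the gradient, and the plan of finding in $K_f$ a germ which satisfies a \L ojasiewicz inequality, are those of \cite{SW, Th1}. The diffeomorphisms are produced by the Moser--Mather homotopy method, as in \cite{IM, Th2}; the division by $|x|^2$ in that step is taken from \cite{Th2}.

\section{Definitions and Elementary Tools}\label{basic}

\subsection{Notations}
Sets and functions are germs at the origin, and statements about them refer to small enough representatives. We write $G'$ for the Jacobian matrix of a map $G$, $g''$ for the Hessian matrix of a function $g$, and $a\lesssim b$ when $a\leq Cb$ near $0$ for some constant $C$. Vectors are columns. For a set $Z$, let $\mathcal{R}^Z$ consist of the $\Phi\in\mathcal{R}$ with $\Phi(Z)\subset Z$, and $\mathcal{R}^Z_{\mathrm{fix}}$ of those which fix every point of $Z$. When $Z$ is closed, $\imax_Z^\infty$ is the ideal of germs vanishing on $Z$ together with all their derivatives.

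\begin{deft}
Let $W$ be a closed set containing $0$. A function $g$ satisfies $\loja(V,W)$ if $\dist(x,W)^\alpha\lesssim|g(x)|$ for $x\in V$, for some $\alpha\geq0$.
\end{deft}

The exponent can always be increased, so we take $\alpha\geq1$; the inequality is then automatic at points of $W$. The property is stable under products. If it fails, then for any sequence of positive exponents $\alpha_\nu$ there are points $x_\nu\to0$ in $V\setminus W$ with $|g(x_\nu)|<\dist(x_\nu,W)^{\alpha_\nu}$.

\subsection{Flat germs}
The following two facts are classical (compare \cite{Malgrange, Tougeron}). We include their proofs.

\begin{lem}\label{flat}
Let $Z$ be a closed set containing $0$.
\begin{enumerate}
\item[(i)] If $g\in\mathcal{E}_n$ satisfies $\loja(\R^n,Z)$, then $\imax_Z^\infty=g\,\imax_Z^\infty$.
\item[(ii)] Let $x_\nu\to0$ and $d_\nu=\dist(x_\nu,Z)$. Let $a_\nu\in\R$ and $b_\nu\in\R^n$ satisfy $|a_\nu|<d_\nu^{\,\nu}$ and $|b_\nu|<d_\nu^{\,\nu}$. Then there is $u\in\imax_Z^\infty$ such that $u(x_\nu)=a_\nu$ and $\nabla u(x_\nu)=b_\nu$ for infinitely many $\nu$.
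\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u\in\imax_Z^\infty$. Outside $Z$, each derivative of $u/g$ has the form $v/g^k$ with $v\in\imax_Z^\infty$, so it is $O(\dist(x,Z)^2)$ by Taylor's formula. Its extension by $0$ is therefore differentiable on $Z$, with zero differential. By induction, $u/g$ extends to an element of $\imax_Z^\infty$.

(ii) Since $0<d_\nu\leq|x_\nu|$, the balls $|x-x_\nu|\leq d_\nu/2$ avoid the origin and shrink to it. Keep an infinite set of indices for which they are pairwise disjoint and $d_\nu\leq1/2$. Take a smooth $\chi$, equal to $1$ near $0$ and supported in $|x|\leq1/2$, and sum over these indices:
\begin{equation*}
u(x)=\sum_\nu\chi\Bigl(\frac{x-x_\nu}{d_\nu}\Bigr)\bigl(a_\nu+\langle b_\nu,x-x_\nu\rangle\bigr).
\end{equation*}
For $\nu\geq k$, the $C^k$ norm of the term of index $\nu$ is at most $C_kd_\nu^{\,\nu-k}\leq C_k2^{k-\nu}$. So the series converges in every $C^k$ norm. Each term is flat on $Z$, hence so is $u$.
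\end{proof}

\subsection{Non-isolated singularities}\label{setting}
Fix a real-analytic germ $\psi:(\R^n,0)\to(\R^p,0)$ with $1\leq p\leq n$, and put
\begin{equation*}
X=\psi^{-1}(0),\qquad I=(\psi_1,\ldots,\psi_p)\mathcal{E}_n,\qquad \mu=\det\bigl(\psi'(\psi')\tr\bigr)\geq0.
\end{equation*}
The set $\Sigma=X\cap\mu^{-1}(0)$ consists of the points of $X$ where $\psi'$ is not onto. Fix also a closed set $Y$ which contains $0$ and $\Sigma$.

The \L ojasiewicz inequality \cite[Chapter IV]{Malgrange} says that a real-analytic germ $g$ with $g(0)=0$ satisfies $\loja(\R^n,g^{-1}(0))$. Applied to $|\psi|^2$ and to $|\psi|^2+\mu$, it shows that
\begin{equation}\label{analytic}
|\psi|^2\text{ satisfies }\loja(\R^n,X\cup Y)\quad\text{and}\quad\mu\text{ satisfies }\loja(X,Y).
\end{equation}
(The second assertion is trivial if $\mu(0)\neq0$.)

\subsection{Transversal Hessians}\label{hessians}
Given $f\in I^2$, choose a symmetric $p\times p$ matrix $H$ over $\mathcal{E}_n$ with $f=\langle H\psi,\psi\rangle$. Differentiation gives
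\begin{equation}\label{grad}
\nabla f=A\psi,\qquad\text{with }A=2(\psi')\tr H\text{ on }X,
\end{equation}
where $A$ is the $n\times p$ matrix whose $j$-th row is the transpose of $2H\partial_j\psi+(\partial_jH)\psi$. Hence $f''=2(\psi')\tr H\psi'$ on $X$. At a point $x\in X\setminus Y$ the matrix $\psi'(x)$ is onto, so $H(x)$ does not depend on the choice of $H$, and
\begin{equation}\label{rank}
\rk f''(x)=\rk H(x).
\end{equation}
We let $D_f$ be the restriction of $\det H$ to $X$. Only its values on $X\setminus Y$ will matter.

\subsection{The Fitting ideal}\label{fitting}
Let $M_f=\{h\in\mathcal{E}_n^p\,;\,\langle h,\psi\rangle\in J_f\}$, and let $K_f$ be the Fitting ideal $\mathsf{Fitt}_0(\mathcal{E}_n^p/M_f)$, generated by the determinants of $p$-tuples of elements of $M_f$. By multilinearity one may restrict these elements to any generating set of $M_f$, which is how $K_f$ is presented in \cite{Th1}. In other words,
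\begin{equation}\label{defK}
K_f=\bigl(\det B\,;\ B\in\mathcal{E}_n^{p\times p}\text{ and the entries of }B\psi\text{ lie in }J_f\bigr).
\end{equation}

\section{The Determinacy Theorem}\label{state}

\begin{thm}[Thilliez \cite{Th1}]\label{main}
Let $\psi$, $X$, $I$ and $Y$ be as in subsection \ref{setting}, and let $f\in I^2$. The four conditions below are equivalent:
\begin{gather}
f+\imax_Y^\infty I^2\subset f\circ\mathcal{R}^{X\setminus Y}_{\mathrm{fix}},\label{deter}\\
\imax_Y^\infty I\subset J_f,\label{ijac}\\
\imax_Y^\infty\subset K_f,\label{ifit}\\
|\nabla f|\text{ satisfies }\loja(\R^n,X\cup Y)\text{ and }D_f\text{ satisfies }\loja(X,Y).\label{estims}
\end{gather}
If, in addition,
\begin{equation}\label{extra}
D_f^{-1}(0)\subset Y,
\end{equation}
then they are also equivalent to
\begin{equation}\label{weak}
f+\imax_Y^\infty I^2\subset f\circ\mathcal{R}^{X\setminus Y}.
\end{equation}
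\end{thm}

The proof is given in section \ref{prove}, after two remarks and an example.

\subsection{Comments}

\begin{rem}
In \cite{Th1} it is also assumed that $X\setminus\Sigma$ is dense in $X$, which makes $D_f$ independent of $H$ on all of $X$. We do not need this assumption.
\end{rem}

\begin{rem}
The proof yields two more equivalent conditions. One is \eqref{deter} restricted to the perturbations $\theta|\psi|^2$ with $\theta\in\imax_Y^\infty$. The other is the single inequality $\loja(\R^n,Y)$ for the germ $\kappa$ of the introduction.
\end{rem}

\subsection{An example}
The problem stated in section 2 of \cite{Th1} asks whether \eqref{weak} implies \eqref{estims} without \eqref{extra}, at least for $Y=\{0\}$. The answer is negative.

\begin{exam}[a line of Whitney umbrellas]
In $\R^3$, take $\psi(x)=x_1$, $Y=\{0\}$ and $f(x)=x_1^2x_2$. For $\theta\in\imax^\infty$ we have $f+\theta x_1^2=f\circ\Phi$, where $\Phi(x)=(x_1,x_2+\theta(x),x_3)$ belongs to $\mathcal{R}^{X\setminus Y}$. So \eqref{weak} holds. But $D_f=x_2$ vanishes on the $x_3$-axis, so \eqref{estims} fails.
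\end{exam}

\section{Proofs}\label{prove}

\subsection{Proof of \eqref{deter}$\Longrightarrow$\eqref{estims}}\label{necessity}
We use only the following consequence of \eqref{deter}: for each $\theta\in\imax_Y^\infty$ there is $\Phi\in\mathcal{R}$ such that
\begin{equation}\label{scalar}
f-\theta|\psi|^2=f\circ\Phi\quad\text{and}\quad\rk f''(\Phi(x))=\rk f''(x)\text{ for }x\in X\setminus Y.
\end{equation}

\subsubsection{The gradient}
If the first estimate fails, there are points $x_\nu\to0$ with $|\nabla f(x_\nu)|<d_\nu^{\,\nu}$, where $d_\nu=\dist(x_\nu,X\cup Y)$. By Sard's theorem, the regular values of a fixed representative of $f$ are dense in $\R$. Choose such values $c_\nu$ with $|f(x_\nu)-c_\nu|<d_\nu^{\,\nu}$. Lemma \ref{flat}(ii) gives $u\in\imax_{X\cup Y}^\infty$ such that, for infinitely many $\nu$, the point $x_\nu$ is critical for $f-u$, with critical value $c_\nu$. By \eqref{analytic} and lemma \ref{flat}(i), $u=\theta|\psi|^2$ with $\theta\in\imax_Y^\infty$. Thus $f-u=f\circ\Phi$, and infinitely many $c_\nu$ are critical values of $f$, a contradiction.

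\subsubsection{The Hessian}
If the second estimate fails, there are points $x_\nu\to0$ in $X\setminus Y$ with $|D_f(x_\nu)|<d_\nu^{\,p\nu}$, where now $d_\nu=\dist(x_\nu,Y)$. The symmetric matrix $H(x_\nu)$ then has an eigenvalue in the interval $|t|<d_\nu^{\,\nu}$, so the rank of $H(x_\nu)-t\,\Id$ is not constant on this interval. Choose $t_\nu$ in it with
\begin{equation*}
\rk\bigl(H(x_\nu)-t_\nu\Id\bigr)\neq\rk H(x_\nu).
\end{equation*}
Lemma \ref{flat}(ii) gives $\theta\in\imax_Y^\infty$ with $\theta(x_\nu)=t_\nu$ for infinitely many $\nu$. For these $\nu$, formula \eqref{rank}, applied to $f$ and to $g=f-\theta|\psi|^2=\langle(H-\theta\,\Id)\psi,\psi\rangle$, shows that $\rk g''(x_\nu)\neq\rk f''(x_\nu)$. However, $x_\nu$ is a critical point of $g=f\circ\Phi$, and the rank of the Hessian at a critical point is invariant under diffeomorphisms. For large $\nu$, \eqref{scalar} therefore gives
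\begin{equation*}
\rk g''(x_\nu)=\rk f''(\Phi(x_\nu))=\rk f''(x_\nu),
\end{equation*}
a contradiction.

\subsection{Proof of \eqref{estims}$\Longrightarrow$\eqref{ifit}}
Put $B=A\tr A+|\nabla f|^2\,\Id$ and $\kappa=\det B$. The entries of $B\psi=A\tr\nabla f+|\nabla f|^2\psi$ lie in $J_f$, so $\kappa\in K_f$. Since $A\tr A$ is positive semidefinite, and by \eqref{grad}, we have
\begin{equation*}
\kappa\geq|\nabla f|^{2p}\ \text{ everywhere},\qquad\kappa=4^p\mu D_f^2\ \text{ on }X.
\end{equation*}
By \eqref{estims} and \eqref{analytic}, $\kappa$ thus satisfies $\loja(\R^n,X\cup Y)$ and $\loja(X\cup Y,Y)$, with a common exponent $\alpha\geq1$. Given $x$, let $z$ be a nearest point of $X\cup Y$; note that $|z|\leq2|x|$. As $\kappa$ is Lipschitz,
\begin{equation*}
|x-z|^\alpha\lesssim\kappa(x)\qquad\text{and}\qquad\dist(z,Y)^\alpha\lesssim\kappa(z)\lesssim\kappa(x)+|x-z|.
\end{equation*}
The triangle inequality now gives $\dist(x,Y)^\alpha\lesssim\kappa(x)+|x-z|\lesssim\kappa(x)^{1/\alpha}$. So $\kappa$ satisfies $\loja(\R^n,Y)$, and $\imax_Y^\infty=\kappa\,\imax_Y^\infty\subset K_f$ by lemma \ref{flat}(i).

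\subsection{Proof of \eqref{ifit}$\Longrightarrow$\eqref{ijac}}
For any $B$ as in \eqref{defK}, Cramer's rule gives $(\det B)\psi=\adj(B)\,B\psi$. Hence $K_fI\subset J_f$, and the implication follows.

\subsection{Proof of \eqref{ijac}$\Longrightarrow$\eqref{deter}}
Let $u\in\imax_Y^\infty I^2$. By \eqref{ijac}, $u$ lies in $IJ_f$, so $u=\langle\nabla f,w\rangle$ for a smooth vector field $w$ vanishing on $X$. The partial derivatives of $u$ lie in $\imax_Y^\infty I$. As $|x|\geq\dist(x,Y)$, lemma \ref{flat}(i) and \eqref{ijac} give $\imax_Y^\infty I=|x|^2\imax_Y^\infty I\subset|x|^2J_f$. Hence $\nabla u=N\nabla f$ for a smooth matrix $N$ with $N(0)=0$. On a fixed neighborhood of $0$ we can therefore define, for all $t\in[0,1]$,
\begin{equation*}
v_t=-(\Id+tN\tr)^{-1}w,\qquad\text{so that}\qquad\langle\nabla(f+tu),v_t\rangle=-\langle\nabla f,w\rangle=-u.
\end{equation*}
The field $v_t$ vanishes on $X$, in particular at $0$. Its flow $\Phi_t$ is thus defined near $0$ for $0\leq t\leq1$, and fixes $X$ pointwise. By the last identity, $(f+tu)\circ\Phi_t$ does not depend on $t$. Therefore $f+u=f\circ\Phi_1^{-1}$, which proves \eqref{deter}.

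\subsection{Proof of \eqref{deter}$\Longleftrightarrow$\eqref{weak} under \eqref{extra}}
Clearly \eqref{deter} implies \eqref{weak}. Conversely, \eqref{extra} and \eqref{rank} show that $f''$ has constant rank $p$ on $X\setminus Y$. So \eqref{weak} implies \eqref{scalar}, which gives \eqref{estims} by subsection \ref{necessity}, and hence \eqref{deter}. \qed

\begin{thebibliography}{00}

\bibitem{BK} \textsc{K. Bekka \& S. Koike}, \textit{Characterisations of $V$-sufficiency and $C^0$-sufficiency of relative jets}, arXiv:1703.07069.

\bibitem{Grandjean} \textsc{V. Grandjean}, \textit{Infinite relative determinacy of smooth function germs with transverse isolated singularities and relative \L ojasiewicz conditions}, J. London Math. Soc. \textbf{69} (2004), 518--530.

\bibitem{IM} \textsc{S. Izumiya \& S. Matsuoka}, \textit{Notes on smooth function germs on varieties}, Proc. Amer. Math. Soc. \textbf{97} (1986), 146--150.

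\bibitem{KT} \textsc{L. Kushner \& B. Terra Leme}, \textit{Finite relative determination and relative stability}, Pacific J. Math. \textbf{192} (2000), 315--328.

\bibitem{Malgrange} \textsc{B. Malgrange}, \textit{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{SW} \textsc{B. Sun \& L. C. Wilson}, \textit{Determinacy of smooth germs with real isolated line singularities}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2789--2797.

\bibitem{Th1} \textsc{V. Thilliez}, \textit{Infinite determinacy on a closed set for smooth germs with non-isolated singularities}, arXiv:math/0406259.

\bibitem{Th2} \textsc{V. Thilliez}, \textit{On the stability of analytic germs under ultradifferentiable perturbations}, arXiv:math/0601111.

\bibitem{Tougeron} \textsc{J.-C. Tougeron}, \textit{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik \textbf{71}, Springer, 1972.

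\bibitem{Wall} \textsc{C. T. C. Wall}, \textit{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. \textbf{13} (1981), 481--539.

\bibitem{Wilson} \textsc{L. C. Wilson}, \textit{Infinitely determined mapgerms}, Canad. J. Math. \textbf{33} (1981), 671--684.

\end{thebibliography}

\end{document}
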